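\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\lin}{\ell_{\mathit{in}}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\kl}{\mathsf{kill}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\wake}{\mathsf{wake}}
\newcommand{\Rep}{\mathtt{Rep}}
\newcommand{\Nest}{\mathtt{Nest}}
\newcommand{\SCover}{\textsc{SCover}}
\newcommand{\CCover}{\textsc{CCover}}
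\newcommand{\one}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\zero}{\mathbf{0}}

\title{Tight Bounds for the Safety Analysis of\\ Non-Blocking Rendez-Vous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of identical finite-state processes in which a message is delivered to one process if some process can receive it, and is lost otherwise. Guillou, Sangnier and Sznajder proved that coverability in such networks is \textsc{Expspace}-complete. We show that its complexity is governed by the number of distinct messages. For protocols with $n$ states and $k$ messages, where $8\le k\le n$, the number of processes needed to cover a state is $2^{(\Theta(n/k))^{k+1}}$ in the worst case. For every fixed $k\ge 8$, state coverability can be decided in nondeterministic space $O(n^k)$ but not in nondeterministic space $o(n^k)$. We also classify all fixed alphabets: state coverability is \textsc{NL}-complete with one message and \textsc{Pspace}-complete with any larger number.
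\end{abstract}

\section{Introduction}

\emph{Parameterised verification.} A concurrent program is often meant to run with any number of threads, so its correctness is a statement about infinitely many systems. When the threads are anonymous copies of one finite-state protocol, the basic safety question is \emph{coverability}: can some number of processes reach a configuration that contains a given bad pattern? For classical rendez-vous, where a sender has to wait for a receiver, German and Sistla~\cite{GS92} answered this question in polynomial time. Their algorithm rests on the copycat property: a state that one process can reach can be reached by arbitrarily many.

\smallskip\noindent\emph{Considering non-blocking rendez-vous.} The \texttt{notify} primitive of Java does not wait for a receiver. Delzanno, Raskin and Van Begin~\cite{DRV02} modelled it by non-blocking rendez-vous, for which the copycat property fails. Guillou, Sangnier and Sznajder~\cite{GSS23} proved that coverability then becomes \textsc{Expspace}-complete. Their upper bound adapts the argument of Rackoff~\cite{Rac78} and is exponential however few messages the protocol uses. Their lower bound adapts the construction of Lipton~\cite{Lip76} and spends five messages on each simulated counter. Lower complexities have been obtained for wait-only protocols, in which no state can both send and receive~\cite{GSS23,GSS24}.

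\smallskip\noindent\emph{Sharper bounds for coverability.} For vector addition systems of dimension $d$, K\"unnemann et al.~\cite{KMSSW25} lowered the exponent in Rackoff's bound from $2^{O(d\log d)}$ to the optimal $2^{O(d)}$, by counting so-called thin configurations. Their method has been extended to descending chains of downward-closed sets~\cite{SS24} and to the geometric dimension~\cite{CGOSZ26}. For a network, the dimension is the number of states, so this method still gives exponential space. To our knowledge, no bound in terms of the number of messages was known for general non-blocking protocols.

\smallskip\noindent\emph{Our contributions.} We refine both halves of the \textsc{Expspace}-completeness theorem of~\cite{GSS23} into bounds that match as functions of the number $n$ of states and the number $k$ of messages. The \emph{cut-off} of an instance is the least number of processes that can cover the target.
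\begin{itemize}
\item For $8\le k\le n$, the largest cut-off for state coverability lies between $2^{(cn/k)^{k+1}}$ and $2^{(44n/k)^{k+1}}$, for an absolute constant $c>0$ (Theorem~\ref{thm:cutoff}).
\item For fixed $k\ge8$, state coverability can be decided in nondeterministic space $O(n^k)$ and, unconditionally, not in nondeterministic space $o(n^k)$ (Theorem~\ref{thm:space}).
\item State coverability is \textsc{NL}-complete for one message. State and configuration coverability are \textsc{Pspace}-complete for every fixed $k\ge2$ (Theorems~\ref{thm:one} and~\ref{thm:two}).
\end{itemize}
The upper bounds (Section~\ref{sec:upper}) hold for every $k$. They combine thin configurations with an observation specific to networks: a large crowd of processes that can receive a message protects all other processes from that message. For the lower bounds we keep the plan of~\cite{GSS23}, in which a leader may be replaced at any time and each new leader clears the counters with Lipton's loops (Section~\ref{sec:machines}). Lipton's loops were also combined with restarts by Czerner~\cite{Cze22}, for population protocols. What is new is that each message clears a whole layer of counters, and that no additional message is needed for communication (Section~\ref{sec:lower}). Section~\ref{sec:small} treats the smallest alphabets. The longer proofs are in the appendix.

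\section{Rendez-Vous Networks with Non-Blocking Semantics}

For a multiset $v\in\nat^Q$ we write $\|v\|=\sum_q v(q)$. The empty multiset is $\zero$, and $\one q$ consists of one copy of $q$. Multisets are added and compared pointwise. Logarithms are in base~$2$.

\subsection{Rendez-Vous Protocols}

We use the model of~\cite{GSS23}.

\begin{definition}
A \emph{protocol} is a tuple $\PP=(Q,\Sigma,\qin,q_f,T)$ with a finite set $Q$ of states, a finite alphabet $\Sigma$ of messages, states $\qin,q_f\in Q$, and transitions $T\subseteq Q\times(\{\tau\}\cup\{!m,?m\mid m\in\Sigma\})\times Q$.
\end{definition}

We write $\Rec(q)$ for the set of messages $m$ such that a transition labelled $?m$ leaves $q$, and $\Rec(S)=\bigcup_{q\in S}\Rec(q)$. A \emph{configuration} is a multiset over $Q$, viewed as a set of processes. It is \emph{initial} if all processes are in $\qin$. An \emph{execution} is a sequence of steps of three kinds:
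\begin{enumerate}
\item one process takes a transition labelled $\tau$;
\item two distinct processes take transitions labelled $!m$ and $?m$;
\item one process takes a transition labelled $!m$, provided that no other process is in a state that can receive $m$. We then say that $m$ is \emph{lost}.
\end{enumerate}

\begin{example}\label{ex:ladder}
The \emph{ladder of height $W$} has states $c_0=\qin,c_1,\dots,c_W$ and transitions $c_i\tr{!a}c_{i+1}$ and $c_{i+1}\tr{?a}c_i$. Give $c_i$ the weight $i$. A rendez-vous preserves the total weight, and $a$ is lost only when all other processes are in $c_0$. So the total weight never exceeds $W$. One process can climb to $c_W$, but then no other process has positive weight.
\end{example}

\subsection{Verification Problems}

Given a protocol and a non-empty configuration $C_F$ written in binary, \CCover{} asks whether some execution leads from an initial configuration to a configuration $C\ge C_F$. The problem \SCover{} is the case $C_F=\one{q_f}$. The \emph{cut-off} of a positive instance is the least number of processes in such an execution. We write $\co(n,k)$ for the largest cut-off of a positive instance of \SCover{} with at most $n$ states and at most $k$ messages.

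A message is \emph{critical} if it is not in $\Rec(\qin)$. Our upper bounds depend only on the number of critical messages.

\section{Upper Bounds for Coverability}\label{sec:upper}

Fix a protocol $\PP$ and a target $C_F$, and put $\lambda=2+\lceil\log\|C_F\|\rceil$.

\subsection{Free States}

Let $\Omega\subseteq Q$ be a set of states that we regard as available for free. An \emph{$\Omega$-configuration} is a multiset over $Q\setminus\Omega$. \emph{$\Omega$-executions} are defined like executions, with two changes. Each state of $\Omega$ holds an inexhaustible supply of processes, which is not recorded. Moreover, a message of $\Rec(\Omega)$ may always be sent without a receiver. The other messages are \emph{critical for $\Omega$}, and only for them do we speak of losses. The $\emptyset$-executions are the ordinary ones.

The \emph{parameters} of $\Omega$ are $u=|Q\setminus\Omega|$ and $r=|\Sigma\setminus\Rec(\Omega)|$. A state $q\notin\Omega$ is \emph{safe} if $\Rec(q)\subseteq\Rec(\Omega)$. It is an \emph{$m$-state} if $\Rec(q)\setminus\Rec(\Omega)=\{m\}$.

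Let $L(\Omega)$ be the least length of an $\Omega$-execution from $\zero$ that covers $C_F$ on $Q\setminus\Omega$, or $\infty$ if there is none. The \emph{cost} of $\Omega$ is
\[K(\Omega)=2L(\Omega)+\|C_F\|.\]
The next lemma elaborates on the monotonicity of the model, which was observed in~\cite{GSS23}.

\begin{lemma}\label{lem:replay}
Let $\Omega\subseteq\Omega'$.
\begin{enumerate}
\item Erasing the coordinates in $\Omega'$ turns an $\Omega$-execution into an $\Omega'$-execution. Hence $K(\Omega')\le K(\Omega)$.
\item From an $\Omega$-configuration with at least $K(\Omega')$ processes in each state of $\Omega'\setminus\Omega$, one can cover $C_F$ in $L(\Omega')$ steps. If such a configuration is reachable from $\zero$ in $L$ steps, then $K(\Omega)\le 2L+K(\Omega')$.
\item Let $\rho$ be an $\Omega$-execution of length $L$ from $\zero$ to $v$. If $J$ populates only safe states, then from any configuration above $J$ one can reach a configuration above $J+v$ in $L$ steps. If $J$ populates only $m$-states, the same holds from any configuration above $J+A$, where $A$ consists of as many processes in $m$-states as $\rho$ has losses of $m$.
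\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from the definitions. For the others, replay an execution in the presence of additional processes. Each step can be repeated by the same processes, except that a lost message may now have a receiver. That receiver is one of the additional processes, so the original ones are not disturbed.

In item 2, the given processes act as the supply. They also receive the messages of $\Rec(\Omega')\setminus\Rec(\Omega)$ that had no receiver. Each step uses at most two of them, so $\|C_F\|$ remain in each state. In item 3, safe processes cannot receive a lost message. Processes in $m$-states can receive no lost message other than $m$, and we hand each lost $m$ to a new process of $A$.
\end{proof}

By items 1 and 2 with $\Omega=\emptyset$, the instance is positive if and only if $K(\{\qin\})<\infty$, and its cut-off is then at most $K(\{\qin\})$. We now give two cases in which a state can be made free. The first one is the copycat property.

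\begin{lemma}\label{lem:pump}
Let $\rho$ be an $\Omega$-execution of length $L$ from $\zero$ to $v$, with $v(q)\ge1$. Suppose that $q$ is safe, or that $q$ is an $m$-state and $v$ has more processes in $m$-states than $\rho$ has losses of $m$. Then $K(\Omega)\le(2L+1)K(\Omega\cup\{q\})$.
\end{lemma}

\begin{proof}
In the first case let $A=\zero$. In the second case choose $A$ as in Lemma~\ref{lem:replay}(3) with $A+\one q\le v$. From above $t\one q+A$, a replay of $\rho$ leads above $t\one q+v\ge(t+1)\one q+A$. So $NL$ steps from $\zero$ put $N$ processes in $q$. Apply Lemma~\ref{lem:replay}(2) with $N=K(\Omega\cup\{q\})$.
\end{proof}

\subsection{Heavy Configurations}

An $\Omega$-execution is \emph{confined} if it starts in $\zero$ and never populates a safe state. Let $Z(\Omega)$ be the set of configurations that occur in confined executions. If $r=0$, then $Z(\Omega)=\{\zero\}$. We use the following two functions, both non-decreasing in each argument:
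\[
E(u,r)=\lambda\,8^r\binom{u+r}{r},\qquad
\Lambda(u,r)=2\sum_{t=0}^{u}E(t,r)=2\lambda\,8^r\binom{u+r+1}{r+1}.
\]
They satisfy
\begin{equation}\label{eq:EL}
\Lambda(u-1,r-1)\le\tfrac14E(u,r)\quad(u,r\ge1),\qquad
\Lambda(t,r-2)=\tfrac14E(t,r-1)\quad(r\ge2).
\end{equation}

The next definition is a variant of the thinness of~\cite{KMSSW25}. Let $\Omega$ have parameters $u,r$. An $\Omega$-configuration $v$ is \emph{heavy} if either $r=1$ and $\|v\|\ge u+2$, or $r\ge2$ and, for some $1\le i\le u$, at least $i$ states each hold at least
\[\theta_i=(u+1)^2\,2^{3E(u-i,r-1)}\]
processes. Otherwise it is \emph{light}.

\begin{lemma}\label{lem:light}
If $r\ge1$, there are at most $2^{E(u,r)}$ light configurations. If $r\ge2$, then $\prod_i\theta_i\le2^{E(u,r)/2}$.
\end{lemma}

\begin{proof}
For $r=1$ there are $\binom{2u+1}{u}\le2^{2u+1}$ of them. For $r\ge2$, the $i$-th largest entry of a light configuration is below $\theta_i$, so there are at most $u!\prod_i\theta_i$. By~\eqref{eq:EL}, the logarithm of this number is at most $3u\log(u+1)+\frac38E(u,r)$. Finally, $3u\log(u+1)\le6\binom{u+2}2\le\frac18E(u,r)$.
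\end{proof}

We want to show that the most populated state of a heavy configuration can be made free. An induction in the style of Rackoff would take the cost of the larger set as its threshold, and would lose a factor $u^2$ in the exponent for each message. We can afford this when the crowded states receive two critical messages. When they receive only one, we count the losses of that message instead. This leads to the following three statements, which are proved together in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:main}
Let $\Omega$ have parameters $u,r$.
\begin{enumerate}
\item[(a)] Suppose that a confined execution of length $L$ without repeated configuration ends in a heavy configuration $v$. Let $q$ be a most populated state of $v$. If $K(\Omega\cup\{q\})<\infty$, then $K(\Omega)\le(2L+1)\,2^{E(u,r)/2}$.
\item[(b)] If $K(\Omega)<\infty$ and $|Z(\Omega)|>2^{E(u,r)}$, then $K(\Omega)\le2^{2E(u,r)}$.
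\item[(c)] If $K(\Omega)<\infty$, then $K(\Omega)\le2^{\Lambda(u,r)}$.
\end{enumerate}
\end{proposition}

\subsection{A Saturation Algorithm}

The algorithm starts with $\Omega=\{\qin\}$. It guesses an $\Omega$-execution from $\zero$ step by step and stores only the current configuration $v$. Before each step it applies the first of these rules that fits, if any.
\begin{enumerate}
\item If $v$ covers $C_F$ on $Q\setminus\Omega$, accept.
\item If $v$ populates a safe state, add that state to $\Omega$ and start again from $\zero$.
\item If $v$ is heavy, add a most populated state of $v$ to $\Omega$ and start again from $\zero$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
For protocols with $n$ states and at most $k\ge1$ critical messages, \CCover{} can be decided in nondeterministic space $O\bigl(\lambda8^k\binom{n+k}{k}+\log|\PP|\bigr)$. The cut-off of a positive instance is at most $2^{2\lambda8^k\binom{n+k}{k+1}}$.
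\end{theorem}

\begin{proof}
The cut-off bound is Proposition~\ref{prop:main}(c) for $\{\qin\}$.

Enlarging $\Omega$ never changes whether $K(\Omega)$ is finite. One direction is Lemma~\ref{lem:replay}(1). The other is Lemma~\ref{lem:pump} for rule~2, and Proposition~\ref{prop:main}(a) for rule~3, after erasing the loops of the guessed execution. So the algorithm accepts only positive instances. On a positive instance it can always follow a covering execution until a rule applies. Since $\Omega$ grows fewer than $n$ times, it eventually accepts.

The stored configuration is always within one step of $\zero$ or of a light configuration with $r\ge1$. Written in self-delimiting binary, it takes $O(\sum_q\log(2+v(q)))$ bits. This is $O(n)$ if $r\le1$, and $O(n+E(n,k))$ by Lemma~\ref{lem:light} otherwise. The thresholds $\theta_i$ can be computed in the same space.
\end{proof}

When there are more messages than states, the argument of~\cite{KMSSW25} applies directly and gives a better bound. We include it for completeness.

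\begin{proposition}\label{prop:large}
If $K(\Omega)<\infty$, then $K(\Omega)\le2^{\lambda8^u}$.
\end{proposition}

\begin{proof}
Put $M_t=2^{\lambda8^t}$ and use induction on $u$; the case $u=0$ is clear. Call a configuration big if, for some $i\ge1$, at least $i$ states each hold at least $M_{u-i}$ processes. At most $G=u!\prod_{t<u}M_t$ configurations are not big. So within $G$ steps one can cover $C_F$ or reach a big configuration. By induction and Lemma~\ref{lem:replay}(2), $K(\Omega)\le2G+M_{u-1}\le3G$. Finally, $\log(3G)\le2+u^2+\lambda8^u/7\le\lambda8^u$.
\end{proof}

\section{Coverability for Layered Counter Machines}\label{sec:machines}

Our lower bounds go through a variant of the counter machines with restore of~\cite{GSS23}.

\begin{definition}
A \emph{$k$-layered machine} $M=(\Loc,X,\Delta,\lin)$ has finitely many locations $\Loc$, an initial location $\lin$, and counters $X$ partitioned into \emph{layers} $X_1,\dots,X_{k+1}$. Each transition in $\Delta$ joins two locations and carries an instruction $x{+}$, $x{-}$, $\bot$, or $\kl(i)$ with $2\le i\le k$. We put $|M|=|\Loc|+|X|+|\Delta|$.
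\end{definition}

Counters range over $\nat$. The instruction $x{+}$ increments $x$, and $x{-}$ decrements $x$ and requires $x>0$. The other instructions leave the counters unchanged. The \emph{size} of a layer is the sum of its counters.

A \emph{run} starts in $\lin$ with all counters at zero. Each step either executes a transition or is a \emph{restart}, which returns to $\lin$ and empties layer~$1$. At the end of each step, any counters may \emph{leak}, that is, decrease by any amounts. We need three more notions.
\begin{itemize}
\item A run is \emph{exact} if it has no leak and no restart, and executes $\kl(i)$ only when layer $i$ is empty. It is \emph{$b$-bounded} if the size of layer~$1$ never exceeds $b$.
\item A run is \emph{$\sigma$-effective} if enough kills empty a layer, in the following sense. Take a segment with no restart and no increment in layer $i$, which ends with $\kl(i)$. Let $t$ be the size of layer $i$ at its start. If the segment contains at least $t$ instructions $\kl(i)$ when $i<k$, or at least $t+\sigma$ when $i=k$, then layer $i$ is empty at its end.
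\item The machine is \emph{ordered} if no run executes $\kl(i)$ with $i<k$ after $\kl(k)$ without a restart in between.
\end{itemize}

Fix $d\ge2$ and put $B_i=2^{d^{i-1}}$, so that $B_1=2$ and $B_{i+1}=B_i^d$. For $i\le k$, layer $i$ consists of $P_i\ge d$ \emph{pairs} of counters $(z,\bar z)$; layer~$1$ also contains the flags introduced below. Among the pairs of layer $i$ are $d$ \emph{index pairs} $(y_{i,j},\bar y_{i,j})$. The layer is \emph{ready} if $y_{i,j}=0$ and $\bar y_{i,j}\le B_i$ for all $j$. A \emph{move} $x\to x'$ is the sequence $x{-};x'{+}$.

\smallskip\noindent\emph{Procedure $\Rep_i$.} Let $1\le i\le k+1$. Let $\pi$ be an instruction or a move that touches no flag and no index pair of a layer below $i$. The procedure $\Rep_i(\pi)$ is meant to execute $\pi$ exactly $B_i$ times. It follows Lipton~\cite{Lip76,Esp98}, with $d$ nested loops in place of two. We put $\Rep_1(\pi)=\pi;\pi$ and $\Rep_{i+1}(\pi)=\Nest_{i,1}$, where $\Nest_{i,d+1}=\pi$ and, for $1\le j\le d$,
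\[
\Nest_{i,j}\;=\;\bigl(\bar y_{i,j}\to y_{i,j};\ \Nest_{i,j+1}\bigr)^*\,;\ \Rep_i(y_{i,j}\to\bar y_{i,j}).
\]
The star denotes a nondeterministic number of iterations.

For each $i\ge2$ the machine contains a single copy of $\Rep_i$. Each call site has its own \emph{flag} $f\in X_1$ and executes $f{+}$ before jumping to that copy. At the position of $\pi$, the code chooses a call site and executes $f{-};f{+}$ followed by the argument of that site. At the exit, it chooses a call site, executes $f{-}$ and returns there. Since $\Rep_i$ calls only $\Rep_{i-1}$ and restarts clear all flags, at most one flag of $\Rep_i$ is non-zero, namely that of the pending call. So leaks can block a call but cannot redirect it.

\begin{lemma}\label{lem:rep}
Suppose that $\Rep_i(\pi)$ is called while layers $1,\dots,i-1$ are ready. Until the call returns or a restart occurs, $\pi$ is started at most $B_i$ times. If the call returns, then $\pi$ has been executed exactly $B_i$ times and these layers are ready again.

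Suppose moreover that $\bar y_{i',j}=B_{i'}$ for all $i'<i$ and all $j$, and that $\pi$ can be executed $B_i$ times by exact steps. Then the call can return by exact steps, and it restores these index pairs.
\end{lemma}

\noindent\emph{Initialisation.} Put $b=2P_1+k$ and $\sigma=2b+7$. From $\lin$, the machine goes through stages $i=1,\dots,k$. If $i\ge2$, stage $i$ begins with $P_i$ calls of $\Rep_i(\kl(i))$, followed by $\sigma$ further instructions $\kl(k)$ when $i=k$. Every stage $i$ ends with a call of $\Rep_i(\bar z{+})$ for each pair $(z,\bar z)$ of layer $i$.

A main program follows. It contains no kill, and it changes the pairs only by moves inside a pair. The resulting machine is therefore ordered.

\begin{lemma}\label{lem:init}
In a $\sigma$-effective run, whenever the initialisation ends, every pair $(z,\bar z)$ of layer $i\le k$ satisfies $z=0$ and $\bar z\le B_i$. Some exact run completes the initialisation with $z=0$ and $\bar z=B_i$ for all these pairs. All exact runs are $b$-bounded.
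\end{lemma}

Two choices of main program give the machines that we need. In the first, each unit of a counter of layer $k+1$ costs $B_{k+1}$ units of the previous one. In the second, $d$ counters of layer $k$ store $d^k$ bits. The details, and the proofs of the two lemmas, are in Appendix~\ref{app:machines}.

\begin{proposition}\label{prop:machines}
\leavevmode
\begin{enumerate}
\item For all $k\ge1$ and $d\ge2$, there are an ordered $k$-layered machine $M$, a location $\ell_f$ and a number $b$, with $|M|+b=O(kd)$, such that the following holds. Some $b$-bounded exact run reaches $\ell_f$, and every $(2b+7)$-effective run that reaches $\ell_f$ has at least $2^{d^{k+1}}$ increments.
\item For each nondeterministic single-tape Turing machine $\TM$ there is a constant $c\ge2$ with the following property. Suppose we are given a word $w$, and $k,d\ge1$ in unary, such that $c$ divides $d$ and $\TM$ uses at most $d^k/c$ cells on $w$. In logarithmic space, one can compute an ordered $k$-layered machine $M$ with $X_{k+1}=\emptyset$, a location $\ell_f$ and a number $b$, with $|M|+b=O(kd+|w|)$. If $\TM$ accepts $w$, some $b$-bounded exact run reaches $\ell_f$. Otherwise no $(2b+7)$-effective run does.
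\end{enumerate}
\end{proposition}

\section{Lower Bounds for Rendez-Vous Protocols}\label{sec:lower}

\subsection{From Layered Machines to Rendez-Vous Protocols}

Let $M$ be an ordered $k$-layered machine, let $\ell_f\in\Loc$ and let $b\ge1$. We build a protocol with final state $\ell_f$. Put $W=2b+6$ and $k'=\max(k,8)$. The messages are $m_1,\dots,m_{k'}$. The message $m_i$ serves to clear layer $i$, and eight of the messages also have a second name:
\[
a=m_1,\qquad(\wake,\alpha,\beta,\gamma,\alpha',\beta')=(m_2,\dots,m_7),\qquad\sel=m_{k'}.
\]
For $k<i\le k'$ we add a loop $\qin\tr{?m_i}\qin$, so that exactly $k$ messages are critical. Every state has a weight $\wt$. A process \emph{dies} when it enters the sink $\dagger$, of weight $0$.

\smallskip\noindent\emph{The ladder.} The protocol contains the ladder of height $W$ from Example~\ref{ex:ladder}. We add
\[
c_W\tr{\tau}e_W\tr{?a}e_{W-1}\tr{?a}\cdots\tr{?a}e_2=\lin
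\qquad\text{and}\qquad o_2\tr{?a}o_1\tr{?a}\dagger,
\]
where each state has its index as weight. The step from $c_W$ to $e_W$ is the \emph{birth} of a leader.

\smallskip\noindent\emph{The counters.} Each counter $x$ has three states $x^2,x^{\mathrm c},x^{\mathrm s}$ of weight $2$, with
\[x^2\tr{\tau}x^{\mathrm c}\tr{?\sel}x^{\mathrm s}.\]
If $x\notin X_1$, it also has states $x^0,x^1$ of weights $0,1$, with $x^0\tr{!a}x^1\tr{!a}x^2\tr{?a}x^1\tr{?a}x^0$. The \emph{value} of $x$ is the number of processes in its states. If $x\in X_i$ with $2\le i\le k$, each state of $x$ has a transition labelled $?m_i$ to $\dagger$.

Fresh processes are recruited through $c_2\tr{\tau}\bullet^{\mathrm c}\tr{?\sel}\bullet^{\mathrm s}$, two more states of weight $2$. We call a process a \emph{candidate} if its state has superscript $\mathrm c$, and \emph{selected} if its state has superscript $\mathrm s$.

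\smallskip\noindent\emph{The crew.} The locations of $M$ are states of weight $2$. A transition with instruction $\bot$ gets the label $\tau$, and one with instruction $\kl(i)$ gets the label $!m_i$.

Let $\delta_1,\dots,\delta_s$ be the increments and decrements of $M$, with $\delta_j$ leading from $\ell_j$ to $\ell_j'$. To execute $\delta_j$, the leader becomes a \emph{caller}. It wakes a \emph{token} and an \emph{heir}, and transmits $j$ to both in unary. The heir becomes the next leader. The new states below have weight $2$, their indices range over $0,\dots,s$, and each dot is a fresh state.
\[
\begin{array}{ll}
\text{caller:} &
\ell_j\tr{!\sel}\cdot\tr{!\wake}\cdot\tr{?\beta}\cdot\tr{!\sel}\cdot\tr{!\wake}A_j,\\
& A_j\tr{?\gamma}\hat A_j,\quad \hat A_j\tr{!\alpha}A_{j-1},\quad \hat A_0\tr{!\alpha'}o_2;\\[1ex]
\text{old token:} &
x^{\mathrm s}\tr{?\wake}\hat D_j\ \text{ if $\delta_j$ decrements $x$},\\
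& \hat D_j\tr{!\beta}D_j,\quad D_j\tr{?\alpha}\hat D_{j-1},\quad D_0\tr{?\alpha'}\cdot\tr{!\beta'}o_2;\\[1ex]
\text{new token:} &
\bullet^{\mathrm s}\tr{?\wake}\hat U_0,\quad \hat U_j\tr{!\beta}U_j,\quad U_j\tr{?\alpha}\hat U_{j+1},\\
& U_j\tr{?\alpha'}\cdot\tr{!\beta'}x^2\ \text{ if $\delta_j$ increments $x$};\\[1ex]
\text{heir:} &
\bullet^{\mathrm s}\tr{?\wake}\hat N_0,\quad \hat N_j\tr{!\gamma}N_j,\quad N_j\tr{?\beta}\hat N_{j+1},\quad N_j\tr{?\beta'}\ell'_j.
\end{array}
\]
The \emph{crew} consists of the processes in these new states, in the locations, and in the states $e_i$. The intended exchange for $\delta_j$ is
\begin{equation}\label{eq:script}
\sel\ \wake\ \beta\ \ \sel\ \wake\ \gamma\ \ (\alpha\,\beta\,\gamma)^j\ \ \alpha'\,\beta'.
\end{equation}
Finally, every state of positive weight that has no transition labelled $?a$ so far gets one, leading to $\dagger$. The protocol has $O(|M|+b)$ states and can be built in logarithmic space when $b$ is given in unary.

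\begin{lemma}\label{lem:weight}
In an execution from an initial configuration, the total weight never exceeds $W$. It increases only when $a$ is lost.
\end{lemma}

\begin{proof}
Sending $a$ raises the sender's weight by $1$, and receiving $a$ lowers the receiver's weight by at least $1$. No other transition raises a weight. Every state of positive weight can receive $a$. So when $a$ is lost, the new total is the weight of the sender.
\end{proof}

A birth therefore removes the previous crew and empties layer~$1$, as a restart does. The main difficulty is that the kills use the same messages as the crew. Between two exchanges the leader is the only crew member, so a kill cannot be mistaken for part of an exchange. A candidate may absorb $\kl(k)$, but this ties up or destroys some weight and can happen only $W$ times in excess. This is the reason for the slack $\sigma$. Appendix~\ref{app:lower} proves the following.

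\begin{proposition}\label{prop:compile}
If a $b$-bounded exact run of $M$ reaches $\ell_f$, then $\ell_f$ is coverable. If $\ell_f$ is coverable with $N$ processes, then $M$ has a $(2b+7)$-effective run that reaches $\ell_f$ with at most $N$ increments.
\end{proposition}

\subsection{Tight Bounds}

\begin{theorem}\label{thm:cutoff}
There is a constant $c>0$ such that, for all $8\le k\le n$,
\[(cn/k)^{k+1}\;\le\;\log\co(n,k)\;\le\;(44n/k)^{k+1}.\]
In particular, $\co(n,k)=2^{\Theta(n^{k+1})}$ for each fixed $k\ge8$. Over unrestricted alphabets, the largest cut-off for \SCover{} with $n$ states is $2^{2^{\Theta(n)}}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper} with $\lambda=2$, we have $\log\co(n,k)\le8^{k+1}\binom{n+k}{k+1}\le(16en/k)^{k+1}$.

Propositions~\ref{prop:machines}(1) and~\ref{prop:compile} give a positive instance with $k$ messages, at most $Ckd$ states and cut-off at least $2^{d^{k+1}}$, for an absolute constant $C$. Put $c=1/(2C)$. If $n\ge2Ck$, take $d=\lfloor n/(Ck)\rfloor\ge cn/k$. Otherwise the claim follows from $\co(n,k)\ge2$, which is witnessed by the transitions $\qin\tr{!m}\qin$ and $\qin\tr{?m}q_f$.

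For the last statement, use Proposition~\ref{prop:large} for the upper bound, and $d=2$ and $k=\lfloor n/(2C)\rfloor$ for the lower bound.
\end{proof}

For space we use the nondeterministic space hierarchy theorem, which follows by diagonalisation from closure under complement~\cite{Imm88,Sze88}. It gives, for each $k\ge1$, a language in $\mathrm{NSPACE}(N^k)$ that no nondeterministic machine accepts in space $o(N^k)$.

\begin{theorem}\label{thm:space}
Fix $k\ge8$. For protocols with $k$ messages and $n$ states, \SCover{} can be decided in nondeterministic space $O(n^k)$, but not in nondeterministic space $o(n^k)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Let $\TM$ accept the language given by the hierarchy theorem in space $O(N^k)$. For an input of length $N$, apply Proposition~\ref{prop:machines}(2) with $d$ a large enough constant multiple of $N$, and then Proposition~\ref{prop:compile}. This is a logarithmic-space reduction to \SCover{} with $k$ messages and $O(N)$ states. An algorithm using space $o(n^k)$ would thus accept the language in space $o(N^k)$.
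\end{proof}

\begin{remark}
If $k$ counts only the critical messages, the same proofs give the exponents $k+1$ and $k$ for every fixed $k\ge1$, already over an alphabet of size $\max(k,8)$. Taking $d$ constant and $k$ polynomial in $|w|$ recovers the \textsc{Expspace}-hardness of~\cite{GSS23}.
\end{remark}

\section{Coverability for Small Alphabets}\label{sec:small}

\subsection{One Message}

With a single message, a reception says nothing about the sender.

\begin{theorem}\label{thm:one}
\SCover{} with one message is \textsc{NL}-complete, and $\co(n,1)\le n$.
\end{theorem}

\begin{proof}
Suppose that no sending transition can be reached from $\qin$ by $\tau$-transitions. Then the coverable states are those reachable by $\tau$-transitions.

Otherwise, one process can follow any path from $\qin$ in the graph of the protocol. It can always send, and for each reception a fresh process supplies the message. So $q_f$ is coverable if and only if it is reachable in the graph, and a simple path needs at most $n-1$ helpers. Hardness is graph reachability.
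\end{proof}

\subsection{Two Messages}

With two messages $a$ and $h$, weights can identify the sender. Take the machine $M$, the location $\ell_f$ and the bound $b$ of Proposition~\ref{prop:machines}(2) with $k=1$. All counters are in layer~$1$ and there is no kill, so every run is effective. Let $\delta_1,\dots,\delta_s$ be the increments and decrements, with $\delta_j$ leading from $\ell_j$ to $\ell'_j$. Put $H=s+b+2$ and $W=(s+1)H+b$.

The protocol contains the ladder of height $W$. The locations and the counters of $M$ are states of weight $1$, and $\bot$-transitions get the label $\tau$. A \emph{ramp} $p\rightsquigarrow p'$ is a path through fresh states along which the weight changes by $1$ at each step, going up by $!a$ or down by $?a$.

Let $(p_j,p_j')=(c_0,x)$ if $\delta_j$ increments $x$, and $(p_j,p'_j)=(x,c_0)$ if it decrements $x$. We add a ramp $c_W\rightsquigarrow\lin$ and the following paths:
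\[
\begin{array}{lll}
\ell_j\rightsquigarrow S_j\tr{!h}S'_j\rightsquigarrow\ell_j', &\quad \wt(S_j)=(s+1-j)H, &\quad \wt(S_j')=\wt(S_j)-j,\\
p_j\rightsquigarrow R_j\tr{?h}R'_j\rightsquigarrow p_j', &\quad \wt(R_j)=jH, &\quad \wt(R'_j)=\wt(R_j)+j,\\
\ell_f\rightsquigarrow S_f\tr{!h}\dagger, &\quad \wt(S_f)=s+1, &\quad\wt(\dagger)=0,\\
c_0\rightsquigarrow R_f\tr{?h}q_f, &\quad \wt(R_f)=W-s-1, &\quad \wt(q_f)=0.
\end{array}
\]
Every state of positive weight also gets a transition labelled $?a$ to $\dagger$. Only $c_W$ has weight $W$.

The idea is that $S_j$ and $R_{j'}$ can be occupied together only if $j'\le j$. A rendez-vous with $j'<j$ destroys weight, and the final rendez-vous checks that no weight is missing.

\begin{lemma}\label{lem:two}
If a $b$-bounded exact run of $M$ reaches $\ell_f$, then $q_f$ is coverable. If $q_f$ is coverable, then some run of $M$ reaches $\ell_f$.
\end{lemma}

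The proof is in Appendix~\ref{app:small}. The protocol can be built in logarithmic space, and with $k=1$ Proposition~\ref{prop:machines}(2) covers all machines working in polynomial space. Together with Theorem~\ref{thm:upper} and Savitch's theorem~\cite{Sav70}, this gives the following.

\begin{theorem}\label{thm:two}
For every fixed alphabet with at least two messages, \SCover{} and \CCover{} are \textsc{Pspace}-complete.
\end{theorem}

\section{Conclusion}

The exponential space needed to verify non-blocking rendez-vous networks comes from the size of the alphabet. From eight messages on, each further message multiplies both the space and the logarithm of the cut-off by a factor of order $n$.

We have not determined the exact exponents for alphabets of two to seven messages. There the upper bounds hold and the problems are \textsc{Pspace}-complete, but our matching lower bounds need eight letters. For one message, the exact complexity of \CCover, which is in \textsc{Pspace} by Theorem~\ref{thm:upper}, also remains open.

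\appendix

\section{Proofs of Section~\ref{sec:upper}}\label{app:upper}

We prove Proposition~\ref{prop:main} by induction on $u$. For a given $\Omega$ we prove (a), (b) and (c) in this order, assuming all three for every strict superset of $\Omega$. Write $E=E(u,r)$.

\begin{proof}[Proof of (a)]
Let $\rho$ be the given execution. Since $v$ is heavy, $u,r\ge1$. By Lemma~\ref{lem:replay}(1), every superset of $\Omega\cup\{q\}$ has finite cost. The state $q$ is not safe, so (c) and~\eqref{eq:EL} give
\begin{equation}\label{eq:q}
K(\Omega\cup\{q\})\le2^{\Lambda(u-1,r-1)}\le2^{E/4}.
\end{equation}

For a critical message $m$, the \emph{$m$-trace} of a configuration is its restriction to the states that are not $m$-states. When $m$ is lost, no process other than the sender is in an $m$-state. So at most $u+1$ configurations with a given $m$-trace can be the source of a loss of $m$. As $\rho$ repeats no configuration, we obtain:
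\begin{quote}
$(*)$ If the steps of a prefix of $\rho$ start from configurations with at most $G$ distinct $m$-traces, then this prefix has at most $(u+1)G$ losses of $m$.
\end{quote}

Suppose first that $r=1$, and let $m$ be the critical message. Every state populated in $\rho$ is an $m$-state, so the only $m$-trace is $\zero$. By $(*)$, $\rho$ has at most $u+1<\|v\|$ losses. Lemma~\ref{lem:pump} and~\eqref{eq:q} conclude.

Now let $r\ge2$. There are an index $i$ and a set $S\ni q$ of $i$ states that each hold at least $\theta_i$ processes in $v$. None of them is safe. By Lemma~\ref{lem:light}, $\theta_i\le2^{E/2}$.

\smallskip\noindent\emph{Case 1: $\Rec(S)$ contains at least two critical messages.} By (c) and~\eqref{eq:EL}, we have $K(\Omega\cup S)\le2^{\Lambda(u-i,r-2)}\le\theta_i$. Lemma~\ref{lem:replay}(2) gives $K(\Omega)\le2L+\theta_i$.

\smallskip
Otherwise all states of $S$ are $m$-states for one message $m$. Put $G=2^{E(u-i,r-1)}$, so that $\theta_i=(u+1)^2G^3$.

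\smallskip\noindent\emph{Case 2: $\rho$ has at most $G$ distinct $m$-traces.} By $(*)$, it has at most $(u+1)G<v(q)$ losses of $m$. Lemma~\ref{lem:pump} and~\eqref{eq:q} conclude.

\smallskip\noindent\emph{Case 3: $\rho$ has more than $G$ distinct $m$-traces.} Let $\rho'$ be its shortest prefix with $G+1$ distinct $m$-traces. By $(*)$, $\rho'$ has at most $(u+1)G$ losses of $m$. Let $\Omega'$ be the union of $\Omega$, of $S$, and of the $m$-states populated somewhere in $\rho'$. Then $\Rec(\Omega')=\Rec(\Omega)\cup\{m\}$, so the parameters of $\Omega'$ are $u'\le u-i$ and $r-1$.

A state that is safe for $\Omega'$ is either safe for $\Omega$ or an $m$-state outside $\Omega'$. Neither kind is populated in $\rho'$. So erasing the coordinates in $\Omega'$ turns $\rho'$ into a confined $\Omega'$-execution. Only $m$-states have been erased, so this execution has more than $G\ge2^{E(u',r-1)}$ distinct configurations. Statement (b) for $\Omega'$ gives $K(\Omega')\le G^2$.

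We now put $G^2$ processes in each state of $\Omega'\setminus\Omega$. First execute $\rho$. Then, for each state $p\in\Omega'\setminus(\Omega\cup S)$, replay $G^2$ times a prefix of $\rho'$ that ends with a process in $p$. In each replay, processes in $q$ absorb the losses of $m$. By Lemma~\ref{lem:replay}(3), the other processes in $S$ and the processes produced by earlier replays are preserved.

There are at most $uG^2$ replays. They use at most $u(u+1)G^3\le\theta_i-G^2$ processes of $q$, so at least $G^2$ remain there. The total length is at most $L(1+uG^2)$. By Lemma~\ref{lem:replay}(2),
\[K(\Omega)\le2L(1+uG^2)+G^2\le(2L+1)\theta_i.\qedhere\]
\end{proof}

\begin{proof}[Proof of (b)]
Since $|Z(\Omega)|>1$, we have $r\ge1$ and $E\ge16$. By Lemma~\ref{lem:light}, $Z(\Omega)$ contains a heavy configuration. In a shortest confined execution to a heavy configuration, the earlier configurations are light and distinct, so its length is at most $2^E$. By Lemma~\ref{lem:replay}(1), statement (a) applies and gives $K(\Omega)\le(2^{E+1}+1)2^{E/2}\le2^{2E}$.
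\end{proof}

\begin{proof}[Proof of (c)]
If $|Z(\Omega)|>2^E$, use (b) and $2E\le\Lambda(u,r)$. Otherwise take a shortest execution from $\zero$ that covers $C_F$ or populates a safe state. All its configurations but the last are distinct elements of $Z(\Omega)$, so its length is at most $2^E$.

If it covers $C_F$, then $K(\Omega)\le2^{E+1}+2^{\lambda}\le2^{2E}$, because $E\ge\lambda\ge2$. If it populates a safe state $q$, then Lemma~\ref{lem:pump} and (c) for $\Omega\cup\{q\}$ give
\[K(\Omega)\le(2^{E+1}+1)\,2^{\Lambda(u-1,r)}\le2^{2E+\Lambda(u-1,r)}=2^{\Lambda(u,r)}.\qedhere\]
\end{proof}

\section{Proofs of Section~\ref{sec:machines}}\label{app:machines}

A move decrements before it increments. So a move inside a pair never raises the sum of that pair, even if it is interrupted.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
The case $i=1$ is clear. Assume the lemma for $i$. We prove the following by downward induction on $j$. Suppose that $\Nest_{i,j}$ starts with layers $1,\dots,i-1$ ready, and with $y_{i,j'}=0$ and $\bar y_{i,j'}\le B_i$ for all $j'\ge j$. Then it starts $\pi$ at most $B_i^{d+1-j}$ times. If it terminates, it has executed $\pi$ exactly that many times and the precondition holds again.

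This is trivial for $j=d+1$. Let $j\le d$. Each iteration of the star takes a unit from $\bar y_{i,j}$, and none adds one, so there are at most $B_i$ iterations. If the subsequent call of $\Rep_i$ returns, it has decremented $y_{i,j}$ exactly $B_i$ times. This is possible only if there were exactly $B_i$ iterations, and it leaves $y_{i,j}=0$. The sum of the pair has not grown, so $\bar y_{i,j}\le B_i$.

The case $j=1$ is the first claim for $i+1$. For the second claim, iterate each star exactly $B_i$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Cut the run at its restarts. We show by induction on these parts that, for $2\le i\le k$, the size of layer $i$ never exceeds $P_iB_i$.

At the start of a part, layer~$1$ is empty, and stage~$1$ gives its pairs the required values. Let $i\ge2$, and suppose that stage $i$ begins with the lower layers ready. Layer $i$ has not been incremented in this part, so its size is at most $P_iB_i$. By Lemma~\ref{lem:rep}, if the kills of stage $i$ are completed, there are $P_iB_i$ of them, plus $\sigma$ when $i=k$. They are not interleaved with increments in layer $i$. As the run is $\sigma$-effective, layer $i$ is then empty.

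The rest of the stage increments each $\bar z$ of layer $i$ at most $B_i$ times, even if it is interrupted. From then on only moves inside pairs occur in this layer. This proves the bound, and layer $i$ is ready at the end of the stage. Later stages touch only its index pairs and leave it ready, which proves the first claim.

The exact run is given by Lemma~\ref{lem:rep}; all its kills occur while their layer is still empty. Finally, layer~$1$ never holds more than two units per pair and one flag for each of $\Rep_2,\dots,\Rep_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machines}]
The code of $\Rep_i$ has size $O(d)$ plus a constant for each call site. So the whole machine has size $O(\sum_iP_i+\sigma)$ plus a constant times the size of the main program.

\smallskip\noindent\emph{Item 1.} Let $P_i=d$ for all $i$, and $X_{k+1}=\{x_0,\dots,x_d\}$. The main program is a loop. Each iteration executes either $x_0{+}$, or $\Rep_{k+1}(x_{j-1}{-});\,x_j{+}$ for some $1\le j\le d$. The loop can be left by $x_d{-}$, which leads to $\ell_f$.

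By Lemmas~\ref{lem:rep} and~\ref{lem:init}, an exact run reaches $\ell_f$. In an effective run, each increment of $x_j$ is preceded by its own $B_{k+1}$ decrements of $x_{j-1}$. So a run that reaches $\ell_f$ increments $x_0$ at least $B_{k+1}^d=2^{d^{k+1}}$ times.

\smallskip\noindent\emph{Item 2.} A \emph{bounded program} is a counter machine whose counters start at $0$ and range over $\{0,\dots,B_k\}$. Its instructions are $z{+}$, $z{-}$, and the tests $z=0$ and $z=B_k$. An instruction that would leave the range blocks.

We give each counter $z$ of such a program a new pair $(z,\bar z)$ in layer $k$. We translate $z{+}$ to $\bar z\to z$, and $z{-}$ to $z\to\bar z$. The test $z=0$ becomes $\Rep_k(\bar z\to z);\Rep_k(z\to\bar z)$, and the test $z=B_k$ becomes the same two calls in the opposite order.

By Lemmas~\ref{lem:rep} and~\ref{lem:init}, an effective run maintains the following invariant between translated instructions. If the program's counter has value $t$, then $z\le t$ and $\bar z\le B_k-t$, with equality in an exact run. So a translated instruction can be completed only if the original one is enabled, and in an exact run the converse holds too. It remains to simulate $\TM$ on $w$ by a bounded program of size $O(d+|w|)$.

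View counters $z_1,\dots,z_d$, each below $B_k$, as a shift register of $d\log B_k=d^k$ bits. To shift in a bit $\varepsilon$, treat $j=1,\dots,d$ in turn: replace $z_j$ by $(2z_j+\varepsilon)\bmod B_k$, and let the overflow be the next $\varepsilon$. The last overflow is the bit that falls out.

This takes a constant number of instructions for each $j$. Transfer $z_j$ to a scratch counter. Then increment $z_j$ $\varepsilon$ times, and twice for each unit of the scratch counter. After each increment, either check $z_j<B_k$ by $z_j{+};z_j{-}$, or test $z_j=B_k$, bring $z_j$ to zero and record the overflow. We use a single copy of the shifting code, with one $0/1$ counter per call site to store the return address.

Let $c\ge2$ be large enough for $c$ bits to encode a tape symbol together with an optional state, with $0^c$ encoding a blank cell. The register then stores the tape as a cyclic word of $d^k/c$ cells. The program shifts in the initial configuration by $O(|w|)$ calls. It then recirculates the word, keeping three consecutive cells in its control. Whenever the middle one is the scanned cell, it applies a transition of $\TM$. It goes to $\ell_f$ when it sees an accepting state. All these constructions can be carried out in logarithmic space.
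\end{proof}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

We prove the two statements of Proposition~\ref{prop:compile}.

\subsection{From Runs to Executions}

Start with sufficiently many processes. One of them climbs to $c_W$, all its messages being lost, and is born. It descends to $\lin$ while a second process, the \emph{bank}, climbs to $c_{W-2}$. From now on, each $!a$ or $?a$ of another process is matched by the opposite step of the bank on the ladder. The total weight thus stays equal to $W$.

Between two transitions of $M$, only the leader, the bank and the processes of layer~$1$ have positive weight. The processes of the other counters sit in the states $x^0$. Since the run is exact, the message of each kill is lost.

To execute $\delta_j$, choose as token a process of $x$ if $\delta_j$ decrements $x$, and a fresh process otherwise. Choose a fresh heir. Bring both to weight $2$, make them candidates, and carry out the exchange~\eqref{eq:script}. Then the processes in $o_2$ descend to $\dagger$, and a new token outside layer~$1$ descends to $x^0$. Apart from the bank, at most $b+3$ processes have positive weight at any time, each at most $2$. So the bank never runs out.

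\subsection{From Executions to Runs}

Consider an execution with $N$ processes that covers $\ell_f$. An \emph{epoch} lasts from one birth to the next. Before the first birth there is no crew, so all counters have value $0$. By Lemma~\ref{lem:weight}, just after a birth the newborn is the only process of positive weight. At that moment there is no other crew member, no candidate and no selected process, and layer~$1$ is empty.

Call a crew member \emph{waiting} if it can receive a message other than $a$, and \emph{active} otherwise. Call $\wake,\alpha,\beta,\gamma,\alpha',\beta'$ the \emph{signals}. The following facts can be read off the transitions.
\begin{itemize}
\item Only active processes send messages other than $a$.
\item A process becomes active only by a birth or by receiving a signal.
\item A process that sends a signal ceases to be active, unless it is simulating a kill.
\end{itemize}

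\smallskip\noindent\emph{Building the run.} A \emph{checkpoint} is a moment at which a process arrives in a location. We show by induction that the following hold at every checkpoint.
\begin{enumerate}
\item[(I1)] The arriving process is the whole crew.
\item[(I2)] No process is selected, unless a kill has sent $\sel$ in the current epoch.
\item[(I3)] The locations and counter values at the checkpoints so far form a run of $M$, after inserting at most one extra step before each restart.
\end{enumerate}
At the first checkpoint of an epoch, only $a$ has been sent since the birth, so (I1) and (I2) hold. Consider what the leader does after a checkpoint. If it dies, nobody is active until the next birth. A $\tau$-step preserves the invariants.

Suppose that it simulates $\kl(i)$ with $m_i\ne\sel$. No kill has sent $\sel$ earlier in this epoch. Indeed, such a kill would be $\kl(k)$ with $k\ge8$, we would have $i<k$, and $M$ is ordered. By (I1) and (I2), only the processes of layer $i$ can receive $m_i$, and one of them dies if there is any. If instead $m_i=\sel$, the message activates nobody. In both cases (I1) and (I2) persist.

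Suppose that the leader starts the exchange for $\delta_j$. By the three facts, at most one process is active at any time during the exchange. If that process dies, or if its signal activates nobody, then nobody is active until the next birth, and we say that the exchange \emph{fails}. We follow the exchange as long as it does not fail.

The first $\wake$ activates a token or an heir. An heir would send $\gamma$, which no crew member can receive at this point. So it is a token, and its $\beta$ activates the caller. The second $\wake$ also activates a token or an heir. A token would send $\beta$, which no crew member can now receive. So it is an heir, and its $\gamma$ brings the caller to $\hat A_j$.

From now on, the caller, the token and the heir listen to the disjoint sets of signals $\{\gamma\}$, $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$. None of these signals activates a process outside the crew. The messages therefore follow~\eqref{eq:script}. After $j$ rounds the heir is in $N_j$. A new token is then in $U_j$, and it can receive $\alpha'$ only if $\delta_j$ is an increment. An old token that entered at $\hat D_{j'}$ is in $D_{j'-j}$. It can receive $\alpha'$ only if $j'=j$, in which case it came from the counter that $\delta_j$ decrements.

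So when the token sends $\beta'$, it has carried out exactly the effect of $\delta_j$, and the heir arrives in $\ell'_j$. The caller and the token have left the crew, which gives (I1). The exchange has selected at most two processes and has woken two, which gives (I2).

Every other change of a counter value is a decrease, and we record it as a leak. If an exchange fails at its last signal $\beta'$, we still record $\delta_j$; this is the extra step in (I3). If it fails earlier, the values have only decreased. In either case, the next checkpoint is the first one of a later epoch and corresponds to a restart. This proves (I3).

Each increment in the run has its own caller, which goes to $o_2$ and can then only descend to $\dagger$. So there are at most $N$ increments.

\smallskip\noindent\emph{The run is $(W+1)$-effective.} Take a segment of the run with no restart and no increment in layer $i$, ending with $\kl(i)$. It corresponds to a part of an epoch between two checkpoints, during which no process enters layer $i$. Let $t$ be the size of layer $i$ at the start.

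If $m_i\ne\sel$, we have seen that each $\kl(i)$ removes a process from the layer as long as there is one. So $t$ kills empty it.

Now let $m_i=\sel$, so that $i=k\ge8$. Suppose that the segment contains $f\ge t+W+1$ instructions $\kl(k)$ and $g$ exchanges, and that layer $k$ is not empty at its end. Then the layer is never empty during the segment, so none of the $f+2g$ messages $\sel$ is lost. Each of them either kills a process of layer $k$, which happens at most $t$ times, or selects a candidate. Hence at least $W+1+2g$ processes are selected, and at most $2g$ of them are woken. Each of the others either dies or is still selected at the end.

During the segment the crew is never empty and never sends $a$. So $a$ is never lost, and the total weight never increases. The death of a selected process lowers the total by at least $1$, and each surviving one contributes $2$ to the final total. The total weight at the start was therefore at least $W+1$, which contradicts Lemma~\ref{lem:weight}. Since $W+1=2b+7$, this proves the proposition.\qed

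\section{Proofs of Section~\ref{sec:small}}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Take a $b$-bounded exact run. One process climbs to $c_W$ and descends the ramp to $\lin$, while a bank climbs the ladder. As in Appendix~\ref{app:lower}, the bank then matches every step on a ramp.

To execute $\delta_j$, the leader climbs to $S_j$ and a process in $p_j$ climbs to $R_j$. They weigh $(s+1)H$ together, and the remaining counter processes weigh at most $b$, so the bank suffices. They exchange $h$ and descend their ramps. At the end the leader climbs to $S_f$. A fresh process climbs to $R_f$ by taking all the remaining weight from the bank and from the counter processes. A last rendez-vous on $h$ covers $q_f$.

Conversely, we first show by induction on the execution that the total weight is at most $W$ and increases only when $a$ is lost. Steps on $a$ are treated as in Lemma~\ref{lem:weight}. For steps on $h$ there are the following cases.
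\begin{itemize}
\item If $S_j$ meets $R_{j'}$, then $(s+1-j+j')H\le W<(s+2)H$, so $j'\le j$. The total changes by $j'-j\le0$.
\item $S_j$ cannot meet $R_f$, since together they weigh at least $H+W-s-1>W$.
\item If $S_f$ is the sender, or if $h$ is lost, the total strictly decreases.
\end{itemize}

Cut a covering execution just before $q_f$ is first entered. Then $S_f$ and $R_f$ are occupied, so the total weight is $W$. After the last step that increases the total, the sender is the only process of positive weight, and its weight is at least $W$. So it is in $c_W$, and the total stays equal to $W$ from then on. By the cases above, every later step on $h$ pairs some $S_j$ with $R_j$.

Consider the suffix that starts at the last moment when $c_W$ is occupied. At its start, no other process has positive weight. The locations can be entered only by way of $c_W$, so the suffix has a single leader. Count a process on a ramp to $S_j$ or $R_j$ as being at the origin of that ramp. Count a process on a ramp from $S'_j$ or $R'_j$ as being at its destination. Then each step on $h$ executes a transition $\delta_j$ of $M$, and the death of a counter process is a leak. The leader ends in $S_f$, so this run of $M$ reaches $\ell_f$.
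\end{proof}

\end{document}
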